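\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtcolorbox{wbox}{colback=white}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}

\title{One-Sided Matching Markets with Endowments:\\ Exact Equilibria in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exchange version of the Hylland-Zeckhauser scheme, known as ADHZ, may have no equilibrium. It always has an \emph{$\alpha$-slack} equilibrium, in which each budget mixes the value of the agent's endowment with one dollar. For bi-valued utilities, Garg, Tr\"obst and Vazirani compute an $\epsilon$-approximate equilibrium in time polynomial in $1/\epsilon$. For the same utilities we obtain:
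\begin{enumerate}
\item A polynomial time algorithm for an \emph{exact} $\alpha$-slack equilibrium, with $\alpha$ written in binary.
\item A polynomial time algorithm for the limit $\alpha\to0$. Its output is a lexicographic dividend equilibrium, is equal-type envy-free, and lies in the rejective core.
\item Strongly polynomial algorithms for finding an $\epsilon$-approximate equilibrium, and for finding an exact ADHZ equilibrium or reporting that none exists.
\item A reduction from simple stochastic games to the problem solved in the first item.
\end{enumerate}
The first two results use the recent algorithm of OpenAI for $\ell_\infty$-contractions, and the fourth explains why a tool of this strength is needed. The third does not use it.
\end{abstract}

\section{Introduction}

This paper removes the approximation from the computation of equilibria in one-sided matching markets with endowments and bi-valued utilities. In the scheme of Hylland and Zeckhauser (HZ) \cite{HZ79}, agents use artificial money to buy probability shares of goods. In its Arrow-Debreu version, ADHZ, an agent's money is the market value of the shares she owns. An ADHZ equilibrium can fail to exist \cite{HZ79}, even when utilities are dichotomous and the demand graph is strongly connected \cite{GTV}.

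Echenique, Miralles and Zhang \cite{EMZ21} restored existence by giving an agent whose endowment is worth $m$ the budget $\alpha+(1-\alpha)m$. Such an \emph{$\alpha$-slack equilibrium} exists for every $\alpha\in(0,1]$. Garg, Tr\"obst and Vazirani \cite{GTV} relaxed this notion further, to \emph{$\epsilon$-approximate equilibrium}, and gave an FPTAS for bi-valued utilities. It solves $O(\frac n\epsilon\log\frac n\epsilon)$ HZ markets, and its allocation is individually rational and weakly core-stable up to a factor $1-\epsilon$. To our knowledge, this has remained the best algorithm for the problem. We prove the following for bi-valued utilities.

{\bf 1).} An exact $\alpha$-slack equilibrium can be computed in time polynomial in the encoding length of the market and of $\alpha$ (Theorem~\ref{thm:main}). This is our main result. It strengthens the FPTAS in two ways: the budget equations hold exactly, and the dependence on $1/\alpha$ is polylogarithmic. The equilibrium is canonical, since its prices are the coordinatewise least among those with minimum price zero.

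{\bf 2).} The limit $\alpha\to0$ can also be computed in polynomial time (Theorem~\ref{thm:limit}). The resulting allocation is equal-type envy-free and lies in the rejective core. Hence it is Pareto optimal, individually rational and weakly core-stable, with no error term. It is a lexicographic dividend equilibrium in the sense of Braverman, Liu, Xue and Zhou \cite{BLXZa}, and two currencies suffice.

{\bf 3).} An $\epsilon$-approximate equilibrium, as defined in \cite{GTV}, can be found in strongly polynomial time, so that the number of arithmetic operations does not depend on $\epsilon$ (Theorem~\ref{thm:strong}). One can also decide in strongly polynomial time whether an exact ADHZ equilibrium exists, and find one if so (Theorem~\ref{thm:exact}).

{\bf 4).} Solving simple stochastic games reduces to computing an $\alpha$-slack equilibrium under dichotomous utilities (Theorem~\ref{thm:ssg}). So every algorithm with the guarantee in {\bf 1)} solves these games in polynomial time, a task that was open from \cite{Con92} until this year.

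\bigskip

\noindent{\bf The role of contraction maps:} The FPTAS of \cite{GTV} alternates between computing prices from budgets and budgets from prices. We turn one round of this process into a single-valued map by always choosing the least clearing prices. This map has a unique fixed point, the fixed point has small denominators, and the map moves budgets closer to it on a logarithmic scale. We then locate the fixed point with an algorithm of OpenAI \cite{Ope26}, in the formulation of Fearnley \cite{Fea26}. That algorithm comes from recent preprints and we use it as a black box (Theorem~\ref{thm:hidden}). Only results {\bf 1)} and {\bf 2)} depend on it. Without it, we still obtain an exact $\alpha$-slack equilibrium in time polynomial in the input size and $1/\alpha$ (Remark~\ref{rem:iterate}).

\subsection{Related Results}

Matching under dichotomous preferences was introduced by Bogomolnaia and Moulin \cite{BM04}. Vazirani and Yannakakis \cite{VY} solved bi-valued HZ markets with unit budgets in strongly polynomial time. The paper \cite{GTV} handled unequal budgets and showed that prices can be raised along with budgets. Bei, Garg, Hoefer and Mehlhorn \cite{BGHM19} studied the lattice of equilibrium prices, and its extreme elements, in Fisher markets with utility limits. Section~\ref{sec:prices} gives a self-contained version of these facts in the form we need. Its algorithm follows the decomposition method of Fujishige \cite{Fuj80}.

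Bi-valued utilities are a natural limit for our results. Approximating HZ equilibria is PPAD-hard with four utility values \cite{CCPY22}, and already with the values $\{0,a,1\}$ \cite{PSTV26}; see also \cite{BLXZb,LTY26}. When all endowments are equal, a slack equilibrium is an HZ equilibrium up to scaling, so this hardness applies to ADHZ too.

Equilibria with slack appear in the work of Mas-Colell \cite{MC92}, and the rejective core is due to Konovalov \cite{Kon05}. Braverman et al.\ \cite{BLXZa} proved that lexicographic dividend equilibria exist for all linear utilities and lie in the rejective core. They read off currencies from the rates at which a sequence of prices vanishes. We borrow this idea and make it algorithmic in the bi-valued case. For integral endowments and dichotomous preferences, Aziz \cite{Aziz16} computes core-stable matchings in polynomial time.

That monotone homogeneous maps are nonexpansive in logarithmic coordinates is classical \cite{CT80}. Soleymani and Farina \cite{SF26} gave a quasipolynomial algorithm for $\ell_\infty$-contractions, and polynomial time was reached in \cite{Ope26}. The observation that a contraction supplies the sign oracle used below is taken from \cite{Fea26}.

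\section{The ADHZ Model and Its Relaxations}

A market has a set $A$ of $n$ agents and a set $G$ of $n$ goods, with one unit of each good. A \emph{unit bundle} is a probability vector on $G$. An \emph{allocation} is a doubly stochastic matrix $x$, whose row $x_i$ is the bundle of agent $i$. The endowments form a rational allocation $E=(e_{ij})$ with rows $e_i$. Utilities are linear, non-negative and \emph{bi-valued}: each agent assigns at most two different values to the goods.

Agent $i$ \emph{likes} the goods to which she assigns her highest value. Let $L_i\neq\emptyset$ be the set of these goods. She ranks unit bundles $z$ by $u_i(z)=\sum_{j\in L_i}z_j$, so for equilibrium purposes her utilities are dichotomous, i.e., in $\{0,1\}$. For $S\subseteq G$, put $I(S)=\{i: L_i\subseteq S\}$.

\begin{definition}
An allocation $x$ and prices $p\ge0$ form an \emph{HZ equilibrium for budgets $b$} if each $x_i$ maximizes $i$'s utility among unit bundles of cost at most $b_i$, and is a cheapest such maximizer. The equilibrium is
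\begin{itemize}
\item an \emph{ADHZ equilibrium} if $b_i=p\cdot e_i$ for all $i$;
\item an \emph{$\alpha$-slack equilibrium} if $b_i=\alpha+(1-\alpha)\,p\cdot e_i$ for all $i$;
\item an \emph{$\epsilon$-approximate equilibrium} if $(1-\epsilon)\,p\cdot e_i\le b_i\le\epsilon+p\cdot e_i$ for all $i$, and agents with equal endowments have equal budgets.
\end{itemize}
It is \emph{normalized} if $\min_jp_j=0$.
\end{definition}

Throughout, $\alpha,\epsilon\in(0,1]$. An $\epsilon$-slack equilibrium is $\epsilon$-approximate.

Normalization loses no generality for the first two notions. In an ADHZ equilibrium, subtract $\mu=\min_jp_j$ from every price. In an $\alpha$-slack equilibrium, summing the budget constraints gives $\sum_jp_j\le n$, so $\mu\le1$. If $\mu<1$, the prices $(p_j-\mu)/(1-\mu)$ define the same budget sets and order bundles by cost in the same way. If $\mu=1$, all prices are $1$ and can be replaced by $0$.

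Given prices $p$ and budgets $b\ge0$, let
\[
r_i=\min_{j\in L_i}p_j,\qquad v_i=\min\{1,b_i/r_i\},
\]
with $v_i=1$ if $r_i=0$. Agent $i$ is \emph{poor} if $b_i<r_i$.

\begin{definition}
A \emph{witness} for $(p,b)$ is a matrix $y\ge0$ with row sums $v_i$ and column sums at most $1$, such that $y_{ij}>0$ only if $j\in L_i$ and $p_j=r_i$. It is \emph{clearing} if every good of positive price has column sum $1$. The vector $p$ is \emph{$b$-feasible} if it has a witness.
\end{definition}

\begin{lemma}\label{lem:witness}
Let $\min_jp_j=0$. Then $p$ is an HZ equilibrium price vector for $b$ if and only if $(p,b)$ has a clearing witness.
\end{lemma}

\begin{proof}
Agent $i$ can afford $v_i$ units of liked goods and no more. Her cheapest optimal bundles consist of $v_i$ units of liked goods of price $r_i$, completed by free goods. If $v_i<1$, she likes no free good. So the liked part of an equilibrium allocation is a clearing witness. Conversely, a clearing witness leaves only free goods unsold. Since $|A|=|G|$, these exactly complete the bundles.
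\end{proof}

\section{Least HZ Prices under Dichotomous Utilities}\label{sec:prices}

In this section all budgets are positive.

\begin{lemma}\label{lem:least}
There is a coordinatewise least $b$-feasible vector $P(b)$. It has the following properties.
\begin{enumerate}
\item Every witness for it is clearing, and $\min_jP_j(b)=0$. Hence it is an HZ equilibrium price vector, and $\sum_jP_j(b)\le\sum_ib_i$.
\item If $b\le b'$ then $P(b)\le P(b')$. For $t>0$ we have $P(tb)=tP(b)$.
\item If $t>0$ is the price of some good, then some agent with $r_i=t$ is poor.
\end{enumerate}
\end{lemma}

\begin{proof}
Setting all prices to $\sum_ib_i$ gives a feasible vector. The feasible set is closed, because $v_i$ is continuous in $p$ and a limit of witnesses is a witness.

Let $p,q$ be feasible, with witnesses $y,y'$. Give agent $i$ the row $y_i$ if $r_i(p)\le r_i(q)$, and the row $y'_i$ otherwise. Rows of the first kind use only goods with $p_j\le q_j$, and rows of the second kind use only goods with $q_j<p_j$. The result is a witness for the coordinatewise minimum of $p$ and $q$. Hence a feasible vector of minimum sum is the least one.

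{\bf 1).} By averaging, choose a witness whose set of incompletely sold goods contains that of every other witness. Suppose this set has a good of price $t>0$, and let $S$ consist of all its goods of price $t$. An agent with $r_i=t$ who likes a good in $S$ buys only from $S$. Otherwise she could shift a little of her purchase into $S$ and leave a further good incompletely sold. Now lower the prices in $S$ slightly. Only these agents are affected, and their slightly larger demands fit into $S$. This contradicts minimality.

If all prices were positive, then all $n$ units would be sold and every $v_i$ would be $1$. The witness would then show that $0$ is feasible, a contradiction. Finally, $\sum_jP_j(b)=\sum_ir_iv_i\le\sum_ib_i$.

{\bf 2).} Scaling down the rows of a witness for $(p,b')$ gives a witness for $(p,b)$. The pairs $(p,b)$ and $(tp,tb)$ have the same witnesses.

{\bf 3).} Otherwise we could slightly lower all prices equal to $t$ and keep the same witness.
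\end{proof}

Consider the goods of a given price $t>0$. Suppose there are $k$ of them, and that $k'$ of the agents with $r_i=t$ are not poor. Clearing and part 3 give $k'<k$ and
\begin{equation}\label{eq:class}
t=\frac1{k-k'}\sum_{i\text{ poor},\ r_i=t}b_i .
\end{equation}
Thus $P(b)=Cb$ for a matrix $C$ with entries in $\{0,1,\frac12,\dots,\frac1n\}$. This matrix depends only on the order of the prices, on which of them are zero, and on the set of poor agents.

To compute $P(b)$ we find its level sets. For $t\ge0$, let $w_i=\min\{1,b_i/t\}$, with $w_i=1$ if $t=0$, and define
\[
f_t(S)=\sum_{i\in I(S)}w_i-|S|,\qquad U_t=\{j:P_j(b)>t\}.
\]

\begin{lemma}\label{lem:level}
The set $U_t$ maximizes $f_t$ and is contained in every maximizer.
\end{lemma}

\begin{proof}
Fix a witness for $P(b)$ and write $U=U_t$. The agents in $I(U)$ are those with $r_i>t$, and together they buy exactly $U$. We have $w_i\ge v_i$ for these agents and $w_i\le v_i$ for all others. For any $S$, the agents in $I(S)$ buy at most $|S|$ units. Therefore
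\[
f_t(S)\le\sum_{i\in I(S)}(w_i-v_i)\le\sum_{i\in I(U)}(w_i-v_i)=f_t(U).
\]
Suppose equality holds. Then $S$ is bought entirely by $I(S)$. Moreover, each $i\in I(U)\setminus I(S)$ has $w_i=v_i$, which forces $v_i=1$ because $r_i>t$. Such an agent buys a full unit from $U\setminus S$.

Lower the prices in $U\setminus S$ to $t$. The agents just described still buy a unit of cheapest liked goods. Agents in $I(S)$ like no good whose price changed, and agents outside $I(U)$ already have $r_i\le t$. So the witness remains valid, and minimality gives $U\setminus S=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:compute}
For rational $b$, the vector $P(b)$ and an equilibrium allocation can be computed in strongly polynomial time.
\end{lemma}

\begin{proof}
Join a source to each agent $i$ with capacity $w_i$, agent $i$ to each good in $L_i$ with infinite capacity, and each good to a sink with capacity $1$. By Lemma~\ref{lem:level}, $U_t$ is the set of goods on the source side of the minimum cut closest to the source.

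First compute $U_0$; all other goods are free. We maintain a partition of $U_0$ into blocks of the form $W=U_s\setminus U_{s'}$, starting with the single block $U_0$. The buyers of $W$ are $T=I(U_s)\setminus I(U_{s'})$. They satisfy $\sum_{i\in T}v_i=|W|$ and one of them is poor, so $|T|>|W|$. Hence
\[
\sum_{i\in T}\min\{1,b_i/t\}=|W|
\]
has a unique solution $t>0$, which we find by sorting.

If all goods of $W$ have the same price, that price is $t$, and $U_t\cap W=\emptyset$. Otherwise $t$ lies strictly between the lowest and the highest price in $W$, because each of these two prices has a poor buyer. In that case $U_t$ splits $W$ into two nonempty blocks. So at most $2n$ minimum cuts determine all prices. One more maximum flow gives a witness.
\end{proof}

\section{Algorithm for $\alpha$-Slack ADHZ under Dichotomous Utilities}

Fix a rational $\alpha\in(0,1]$. For $b>0$ define
\[
\Phi(b)=\alpha\one+(1-\alpha)E\,P(b).
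\]
If $\Phi(b)=b$, then $P(b)$ is the price vector of a normalized $\alpha$-slack equilibrium. By Lemma~\ref{lem:least}, $\Phi$ is monotone and
\begin{equation}\label{eq:hom}
\Phi(tb)=\alpha\one+t\,(\Phi(b)-\alpha\one)\qquad\text{for all }t>0.
\end{equation}
These two properties also make $\Phi$ continuous.

\subsection{Existence and Properties of the Least Equilibrium}

Let $\Delta$ be the product of $n!$, the denominator of $\alpha$, and the denominators of all the $e_{ij}$. Put $Q=n!\,\Delta^n$ and $\theta=\alpha/n$.

\begin{lemma}\label{lem:fixed}
The map $\Phi$ has a unique fixed point $b^*$. Its coordinates lie in $[\alpha,n]$ and are fractions with denominators at most $Q$. Every normalized $\alpha$-slack equilibrium has prices at least $P(b^*)$.
\end{lemma}

\begin{proof}
Let $b^{(0)}=\alpha\one$ and $b^{(k+1)}=\Phi(b^{(k)})$. This sequence is non-decreasing. The columns of $E$ sum to $1$, so $\sum_i\Phi_i(b)\le\alpha n+(1-\alpha)\sum_ib_i$. By induction, $\sum_ib_i^{(k)}\le n$. Hence the sequence converges to a fixed point $b^*\in[\alpha,n]^n$.

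If $\Phi(b)\le b$, then $b\ge b^{(k)}$ for all $k$, and so $b\ge b^*$. In particular, a second fixed point $b$ would have $t=\max_ib_i/b_i^*>1$. Then \eqref{eq:hom} gives $b_i\le\alpha+t(b_i^*-\alpha)<tb_i^*$ for every $i$, a contradiction.

If $p,b$ are the prices and budgets of a normalized $\alpha$-slack equilibrium, then $P(b)\le p$ by Lemma~\ref{lem:witness}. Hence $\Phi(b)\le b$, and $p\ge P(b)\ge P(b^*)$.

Finally, write $P(b^*)=Cb^*$ as in \eqref{eq:class}, and let $M=(1-\alpha)EC$. Then
\begin{equation}\label{eq:linear}
(\mathrm{Id}-M)\,b^*=\alpha\one .
\end{equation}
Since $M\ge0$, $b^*>0$ and $Mb^*<b^*$, the spectral radius of $M$ is below $1$. So \eqref{eq:linear} is nonsingular. After multiplication by $\Delta$, the system is integral and its matrix has entries of absolute value at most $\Delta$. Cramer's rule gives the bound $Q$.
\end{proof}

\begin{lemma}\label{lem:contract}
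Let $0<\delta\le1$ and $b>0$, and suppose that $D=\max_i|\ln(b_i/b_i^*)|\ge\delta$. Then
\[
\big|\ln(\Phi_i(b)/b_i^*)\big|\le D-\theta\delta/2\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Let $t=\exp(D)$, so that $b^*/t\le b\le tb^*$. Monotonicity, \eqref{eq:hom} and $\alpha/b_i^*\ge\theta$ give
\[
\frac1t\big(1+\theta(t-1)\big)\le\frac{\Phi_i(b)}{b_i^*}\le t\big(1-\theta(1-1/t)\big).
\]
Now take logarithms and use $t-1\ge\delta$, $\ 1-1/t\ge\delta/2$ and $\ln(1+\theta\delta)\ge\theta\delta/2$.
\end{proof}

\subsection{The Algorithm}

We use the following solution of the \emph{$L_\infty$-norm hidden vector problem}.

\begin{theorem}[OpenAI \cite{Ope26}; this form is Theorem 3.9 in \cite{Fea26}]\label{thm:hidden}
Let $h\in\{1,\dots,K\}^n$ be an unknown vector with even coordinates. Suppose an oracle assigns a vector in $\{+,-\}^n$ to every $g\in\{1,\dots,K\}^n$. In each coordinate $i$ with $|g_i-h_i|=\|g-h\|_\infty$, the sign is $+$ if $g_i\le h_i$ and $-$ otherwise. The other signs are arbitrary. Then $h$ can be found in time, and with a number of queries, polynomial in $n$ and $\log K$.
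\end{theorem}

Set
\[
\delta=\frac1{8nQ^2},\qquad \eta=\frac{\theta\delta}{20},\qquad K=\Big\lceil\frac{\lceil\log_2(n/\alpha)\rceil}{\eta}\Big\rceil+2 .
\]
These numbers have polynomial encoding length. To a grid point $g$ we associate rational budgets $\beta(g)>0$ with
\[
|\ln(\beta_i(g)/\alpha)-\eta g_i|\le\eta\qquad\text{for all }i.
\]
Since $\eta K=O(1+\log(n/\alpha))$, the Taylor series of $\exp$ yields such budgets in polynomial time.

\begin{wbox}
\begin{alg}\label{alg:main}
{\bf Algorithm for an $\alpha$-Slack Equilibrium}

\normalfont
Run the algorithm of Theorem~\ref{thm:hidden}. For each point $g$ that it queries or outputs, do:
\begin{enumerate}
\item Round each coordinate of $\beta(g)$ to a nearest fraction with denominator at most $Q$, using continued fractions. Call the result $\hat b$.
\item If $\hat b>0$ and $\Phi(\hat b)=\hat b$, output $P(\hat b)$ and an equilibrium allocation, and halt.
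\item Otherwise, answer $+$ in coordinate $i$ if $\Phi_i(\beta(g))>\beta_i(g)$, and $-$ if not.
\end{enumerate}
\end{alg}
\end{wbox}

\begin{theorem}\label{thm:main}
Given a market with bi-valued utilities and a rational $\alpha\in(0,1]$, an exact $\alpha$-slack equilibrium can be computed in time polynomial in the binary encoding length of the market and of $\alpha$. The equilibrium is normalized, and its price vector is the least among all normalized $\alpha$-slack equilibria.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compute}, each step of Algorithm~\ref{alg:main} takes polynomial time. By Lemma~\ref{lem:fixed}, any output is the required equilibrium. It remains to show that the algorithm halts in Step 2 after polynomial time.

Since $b^*\in[\alpha,n]^n$, there is a grid point $h$ with even coordinates such that $|\ln(b_i^*/\alpha)-\eta h_i|\le2\eta$ for all $i$. Consider a grid point $g$, and put $\beta=\beta(g)$, $\sigma_i=\ln(\beta_i/b_i^*)$ and $D=\|\sigma\|_\infty$. Then
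\begin{equation}\label{eq:grid}
|\sigma_i-\eta(g_i-h_i)|\le3\eta\qquad\text{for all }i.
\end{equation}

{\bf Case 1: $D<\delta$.} Then $|\beta_i-b_i^*|\le2n\delta=1/(4Q^2)$. Distinct fractions with denominators at most $Q$ differ by at least $1/Q^2$. So $\hat b=b^*$ and the algorithm halts.

{\bf Case 2: $D\ge\delta$.} Let $i$ be a coordinate with $|g_i-h_i|=\|g-h\|_\infty$. By \eqref{eq:grid}, $|\sigma_i|\ge D-6\eta>3\eta$. Hence $\sigma_i$ and $g_i-h_i$ are nonzero and have the same sign. Lemma~\ref{lem:contract} gives
\[
|\ln(\Phi_i(\beta)/b_i^*)|\le D-10\eta<|\sigma_i| .
\]
So $\Phi_i(\beta)>\beta_i$ holds exactly when $\sigma_i<0$, that is, when $g_i<h_i$. The answer given in Step 3 is therefore valid for $h$.

As long as the algorithm has not halted, its answers agree with some valid oracle for $h$. By Theorem~\ref{thm:hidden}, within polynomial time it either halts or reaches the output $g=h$. At that point \eqref{eq:grid} gives $D\le3\eta<\delta$, and Case 1 applies.
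\end{proof}

\begin{remark}\label{rem:iterate}
Time polynomial in the input size and $1/\alpha$ can be achieved without Theorem~\ref{thm:hidden}. If $b\ge sb^*$ with $s\in[0,1]$, then $\Phi(b)\ge(s+(1-s)\theta)b^*$. So the iterates in the proof of Lemma~\ref{lem:fixed} satisfy $(1-(1-\theta)^k)b^*\le b^{(k)}\le b^*$. After $O(\frac n\alpha\log(2nQ))$ iterations, the rounding of Step 1 returns $b^*$. Each iteration multiplies the common denominator by at most $\Delta$.
\end{remark}

\section{The Limit of Vanishing Slack}

The next two definitions follow \cite{BLXZa}. In them, a bundle may have total size less than one. An allocation is \emph{equal-type envy-free} if no agent strictly prefers the bundle of an agent with the same endowment.

\begin{definition}
Disjoint sets $A',A''$ of agents \emph{reject} an allocation $x$ if there are bundles $z_i$ with
\[
\sum_{i\in A'\cup A''}z_i\le\sum_{i\in A'}e_i+\sum_{i\in A''}x_i
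\]
such that every agent in $A'$ strictly prefers $z_i$ to $x_i$, every agent in $A''$ weakly prefers it, and at least one of these preferences is strict. The \emph{rejective core} consists of the allocations that cannot be rejected.
\end{definition}

The choices $A''=A$, $A''=\emptyset$, and $(A',A'')=(\{i\},\emptyset)$ show that such an allocation is Pareto optimal, weakly core-stable, and individually rational, respectively.

\begin{definition}
Given an allocation $x$ and price vectors $p^1,p^2\ge0$, let $m_i^c=\max\{p^c\cdot e_i,\ p^c\cdot x_i\}$ for $c=1,2$. If $m_i^1>0$, agent $i$ can afford the bundles $z$ with $p^1\cdot z\le m_i^1$. Otherwise she can afford those with $p^1\cdot z=0$ and $p^2\cdot z\le m_i^2$. The triple $(x,p^1,p^2)$ is a \emph{lexicographic dividend equilibrium with two currencies} if each $x_i$ is a best affordable bundle.
\end{definition}

We first show that the combinatorial structure of an equilibrium can be held fixed for all small $\alpha$.

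\begin{lemma}\label{lem:family}
In polynomial time one can compute a rational $\alpha_0>0$ and rational functions $p(\alpha),b(\alpha)$ that are the prices and budgets of a normalized $\alpha$-slack equilibrium for every $\alpha\in(0,\alpha_0]$. The order of the prices, the set of free goods and the set of poor agents are constant on this interval.
\end{lemma}

\begin{proof}
Let $\Delta_0$ be the product of $n!$ and the denominators of the $e_{ij}$. Put $H=(2n\Delta_0)^{4n}$ and $\alpha_0=1/(2H)$, and apply Theorem~\ref{thm:main} to $\alpha_0$. Let $G_0,\dots,G_k$ be the resulting price classes in increasing order, so that $G_0$ is the set of free goods. Let $A_\ell$ be the set of agents whose cheapest liked goods lie in $G_\ell$. Let $R$ be the set of poor agents, and let $C$ be the matrix given by \eqref{eq:class}. Keeping these fixed, define
\[
b(\alpha)=\alpha\,(\mathrm{Id}-(1-\alpha)EC)^{-1}\one,\qquad p(\alpha)=Cb(\alpha).
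\]
Then $b=\alpha\one+(1-\alpha)Ep$. Write $\rho_\ell$ for the common price in $G_\ell$. Consider the following conditions.
\begin{enumerate}
\item The matrix above is invertible, $b>0$, and $0<\rho_1<\dots<\rho_k$.
\item For $\ell\ge1$ and $i\in A_\ell$, we have $b_i<\rho_\ell$ if and only if $i\in R$.
\item For $\ell\ge1$ and $T\subseteq A_\ell$, we have $\sum_{i\in T\cap R}b_i+|T\setminus R|\,\rho_\ell\le\big|G_\ell\cap\bigcup_{i\in T}L_i\big|\,\rho_\ell$.
\end{enumerate}
They hold at $\alpha_0$. Whenever they hold, Hall's theorem gives a witness for the agents outside $A_0$, and the rows of the agents in $A_0$ can be copied from $\alpha_0$. This witness is clearing by the definition of $C$. So the conditions imply that we have an equilibrium.

By Cramer's rule, $b_i(\alpha)=d_i(\alpha)/d(\alpha)$, where $d(\alpha)=\det(\Delta_0(\mathrm{Id}-(1-\alpha)EC))$. The polynomials $d$ and $d_i$ are integral, and the absolute values of the coefficients of each sum to at most $n!(2\Delta_0)^n$. They can be computed by interpolation.

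Each condition depends only on the sign of $d$ and the signs of linear forms in the $d_i$. After multiplication by $n!$, these forms have integer coefficients of absolute value at most $(n+1)\,n!$. So each relevant sign is that of an integer polynomial whose coefficients have absolute sum at most $H$. On $(0,\alpha_0]$, such a polynomial either vanishes identically or has the sign of its lowest nonzero coefficient. Hence the conditions hold on the whole interval.
\end{proof}

\begin{theorem}\label{thm:limit}
For bi-valued utilities, one can compute in polynomial time a lexicographic dividend equilibrium with two currencies whose allocation is equal-type envy-free and lies in the rejective core.
\end{theorem}

\begin{proof}
Take the family of Lemma~\ref{lem:family}. The functions $v_i(\alpha)$ and $p_j(\alpha)$ are rational and bounded. So their limits $v_i^0$ and $p_j^1$ as $\alpha\to0$ exist, and can be read off from lowest-order coefficients.

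The witnesses of the family all use the same set of allowed edges. By compactness, there is a matrix on these edges with row sums $v_i^0$ and column sums at most $1$ that sells every good outside $G_0$. Find one by a maximum flow, and complete it with goods of $G_0$ to an allocation $x$. Then $u_i(x_i)=v_i^0$, and for every $\alpha\in(0,\alpha_0]$,
\begin{equation}\label{eq:cost}
p(\alpha)\cdot x_i=r_i(\alpha)\,v_i^0,\qquad p(\alpha)\cdot z\ge r_i(\alpha)\,u_i(z)\quad\text{for all bundles }z.
\end{equation}
An agent who is indifferent among all goods has $r_i=0$ and strictly prefers no bundle to $x_i$. For any other agent, weakly preferring $z$ to $x_i$ implies $u_i(z)\ge v_i^0$, and strict preference implies $u_i(z)>v_i^0$. An agent with $v_i^0<1$ is poor, so she has $r_i(\alpha)>0$ and $b_i(\alpha)=r_i(\alpha)v_i(\alpha)$.

{\bf Rejective core.} Suppose $A',A''$ reject $x$. For $i\in A''$, \eqref{eq:cost} gives $p(\alpha)\cdot z_i\ge p(\alpha)\cdot x_i$, with strict inequality if her preference is strict. For $i\in A'$ we have $u_i(z_i)>v_i^0$. Choose $\alpha$ so small that $(1-\alpha)u_i(z_i)>v_i(\alpha)$ for all $i\in A'$. Then
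\[
p(\alpha)\cdot z_i>\frac{b_i(\alpha)}{1-\alpha}>p(\alpha)\cdot e_i\qquad\text{for all }i\in A'.
\]
Summing over $A'\cup A''$ contradicts the resource constraint.

{\bf Equal-type envy-freeness.} Let $e_i=e_{i'}$, and assume $v_i^0<1$, since otherwise $i$ envies nobody. By \eqref{eq:cost}, $r_i(\alpha)u_i(x_{i'})\le r_{i'}(\alpha)v_{i'}^0$. If $v_{i'}^0=0$, this gives $u_i(x_{i'})=0$. Otherwise, use
\[
r_{i'}(\alpha)v_{i'}(\alpha)\le b_{i'}(\alpha)=b_i(\alpha)=r_i(\alpha)v_i(\alpha)
\]
to get $u_i(x_{i'})\le v_i(\alpha)v_{i'}^0/v_{i'}(\alpha)$. The right side tends to $v_i^0$.

{\bf Two currencies.} Put $p_j^2=\lim p_j(\alpha)/\alpha$ if $p_j^1=0$, and $p_j^2=0$ otherwise. These limits are finite because $p_j$ is a rational function. Let $r_i^1=\lim r_i(\alpha)$. We have $p^1\cdot x_i=\lim r_i(\alpha)v_i(\alpha)\le\lim b_i(\alpha)=p^1\cdot e_i$. So $m_i^1=p^1\cdot e_i$, and $x_i$ is affordable. Optimality needs proof only for agents with $v_i^0<1$.

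If $m_i^1>0$, then $r_i^1v_i^0=m_i^1$, so $i$ cannot afford more than $v_i^0$ units of liked goods. If $m_i^1=0$ and $r_i^1>0$, she can afford no liked good. If $m_i^1=r_i^1=0$, let $r_i^2=\lim r_i(\alpha)/\alpha$. This is the least $p^2$-price of a liked good with $p_j^1=0$. Then
\[
p^2\cdot x_i=r_i^2v_i^0=\lim b_i(\alpha)/\alpha=1+p^2\cdot e_i .
\]
So $m_i^2=r_i^2v_i^0>0$, and again she cannot afford more than $v_i^0$ units of liked goods.
\end{proof}

\section{Strongly Polynomial Algorithms for $\epsilon$-Approximate and Exact ADHZ}

Here we compare the matching market with an ordinary linear exchange market, in which bundles have no size constraint. Utilities in these markets are $1$ for liked goods and $0$ otherwise.

\begin{theorem}[\cite{Gale76,DGV16,GV19}]\label{thm:AD}
Consider a linear exchange market with rational data in which every agent owns something and likes some good. In strongly polynomial time, one can decide whether it has an equilibrium with positive prices and, if so, compute one. All such equilibria give each agent the same utility. One exists if all endowments are positive and every good is liked by someone.
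\end{theorem}

The algorithm of \cite{GV19} is stated for one good per agent. The general case reduces to this one by splitting each agent into one copy for every good she owns.

\begin{theorem}\label{thm:strong}
For bi-valued utilities and rational $\epsilon\in(0,1]$, a normalized $\epsilon$-approximate equilibrium can be computed in strongly polynomial time.
\end{theorem}

\begin{proof}
Form the linear exchange market on the goods that somebody likes, with endowments $\epsilon/n+(1-\epsilon)e_{ij}$. Compute equilibrium prices $q$, scale them to have sum $n$, and set $q_j=0$ on the other goods. The incomes are
\[
b_i=\epsilon+(1-\epsilon)\,q\cdot e_i,
\]
and they sum to $n$. Agent $i$ buys $b_i/r_i(q)$ units of her cheapest liked goods. Truncating each bundle at one unit shows that $q$ is $b$-feasible. So $p=P(b)\le q$, and hence $b_i\ge(1-\epsilon)\,p\cdot e_i$. Equal endowments give equal budgets.

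Compute the HZ equilibrium with prices $p$ by Lemma~\ref{lem:compute}, and multiply $p$ and $b$ by $\epsilon/n$. This preserves the equilibrium and the lower bound on budgets, and it makes every budget at most $\epsilon$.
\end{proof}

The last step shows that the upper bound in the definition of $\epsilon$-approximate equilibrium can be met by scaling alone. In particular, the subsidies $b_i-(1-\epsilon)\,p\cdot e_i$ may be very unequal. A slack equilibrium gives all agents the same subsidy, and Section~\ref{sec:ssg} shows what this requirement costs.

We turn to exact ADHZ equilibria. An \emph{owner} of $S\subseteq G$ is an agent with $e_{ij}>0$ for some $j\in S$. Call $S$ \emph{closed} if
\begin{enumerate}
\item[(a)] every owner of $S$ belongs to $I(S)$, and
\item[(b)] the agents outside $I(S)$ can be matched to distinct liked goods outside $S$.
\end{enumerate}
For closed $S$, let $X(S)$ be the linear exchange market formed by the goods $S$ and their owners. Call $S$ \emph{viable} if it is closed and $X(S)$ has an equilibrium with positive prices in which nobody receives more than one unit. The empty set is viable if it is closed.

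\begin{lemma}\label{lem:viable}
An ADHZ equilibrium exists if and only if some set is viable. Every closed subset of a viable set is viable.
\end{lemma}

\begin{proof}
Take a normalized ADHZ equilibrium, and let $S$ be the set of goods with positive price. Total spending equals total income, so every agent spends her whole budget. An owner of $S$ therefore has $r_i\ge b_i>0$, which gives (a). The owners buy $b_i/r_i\le1$ units each, and they clear $S$ because nobody else has money. Their purchases form an equilibrium of $X(S)$. Every agent outside $I(S)$ receives a unit of free liked goods, which gives (b).

Conversely, let $S$ be viable. Use the equilibrium of $X(S)$, price all other goods at zero, and add the matching from (b). If $S\ne G$, this is a clearing witness for the budgets $p\cdot e_i$, and Lemma~\ref{lem:witness} applies. If $S=G$, each agent already holds a full unit of her cheapest liked goods, so we have an equilibrium.

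Now let $S$ be a closed subset of a viable set $Z$, and let $q$ be the corresponding equilibrium prices of $X(Z)$. The owners of $S$ earn at least $\sum_{j\in S}q_j$ and spend all their income on $S$. So they earn nothing from $Z\setminus S$, and nobody else buys from $S$. The equilibrium thus restricts to one of $X(S)$.
\end{proof}

\begin{theorem}\label{thm:exact}
For bi-valued utilities, there is a strongly polynomial algorithm that finds an ADHZ equilibrium or correctly reports that none exists.
\end{theorem}

\begin{proof}
We compute a closed set that is contained in every closed set. The function $f_0(S)=|I(S)|-|S|$ is supermodular. By Hall's theorem, (b) holds if and only if $f_0(S')\le f_0(S)$ for all $S'\supseteq S$.

Start with $S=\emptyset$. If (a) fails, add to $S$ the goods liked by its owners. If (b) fails, replace $S$ by the least maximizer $U$ of $f_0$ among supersets of $S$, which is found by a minimum cut. Each step enlarges $S$, so after at most $n$ steps $S$ is closed.

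Every closed set $Z$ contains $S$ throughout. This is clear for steps of the first kind. For a step of the second kind,
\[
f_0(U\cap Z)\ge f_0(U)+f_0(Z)-f_0(U\cup Z)\ge f_0(U),
\]
so $U\subseteq Z$ by the choice of $U$.

By Lemma~\ref{lem:viable}, an equilibrium exists if and only if the final set $S$ is viable. In an equilibrium of $X(S)$ with positive prices, an agent's utility equals the amount she receives. These utilities are unique by Theorem~\ref{thm:AD}, so one equilibrium computation decides viability. The proof of Lemma~\ref{lem:viable} then constructs the ADHZ equilibrium.
\end{proof}

\section{A Reduction from Simple Stochastic Games}\label{sec:ssg}

A \emph{simple stochastic game} has $N$ vertices, including two sinks $s_0,s_1$. Every other vertex $a$ is a max, min or average vertex, with successors $a_1,a_2$. The game is \emph{stopping} if, however one successor is fixed at each max and min vertex, every vertex has a path to a sink. Let $F_a(z)$ be the maximum, minimum or average of $z_{a_1},z_{a_2}$ according to the type of $a$, and let $F_{s_0}=0$ and $F_{s_1}=1$.

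Condon \cite{Con92} showed that a stopping game has a unique vector $\val$ with $F(\val)=\val$, and that its entries are fractions with denominators at most $4^N$. She also showed that deciding the winner of a general game reduces to computing this vector for a stopping game.

\begin{lemma}\label{lem:stable}
In a stopping game, if $z_{s_0}=0$, $z_{s_1}=1$ and $\|z-F(z)\|_\infty\le\zeta$, then $\|z-\val\|_\infty\le N2^N\zeta$.
\end{lemma}

\begin{proof}
At each max vertex fix a successor with larger $z$, and at each min vertex fix a successor with smaller $\val$. In the resulting Markov chain, $z-\val$ at a non-sink is at most $\zeta$ plus its expectation after one step. From any vertex, the chain reaches a sink within $N$ steps with probability at least $2^{-N}$. So the expected absorption time is at most $N2^N$, and $z-\val\le N2^N\zeta$. The lower bound is symmetric.
\end{proof}

Given a stopping game, set
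\[
B=N2^{5N+4},\qquad\alpha=\frac1{2B},\qquad m=3N.
\]
We measure money in units of $\alpha$, so that budgets are $1+(1-\alpha)\,p\cdot e_i$.

\medskip

\noindent{\bf Goods and agents:} Each vertex $a$ has a set $M_a$ of $m$ \emph{main goods}. A max or min vertex also has two \emph{side goods}. All these goods are called \emph{active}. Each active good is the \emph{home} of one \emph{team}, which is either a single agent or a pair of identical agents. One good of $M_a$ is the home of the \emph{main pair} of $a$, and the other $m-1$ are homes of singles. Each side good is the home of a \emph{side pair}.

The main pair and the singles of $a$ like $M_a$. If $a$ is a min vertex, they also like its two side goods. A side pair of $a$ likes its home, and if $a$ is a max vertex it also likes $M_a$.

Let $k\le3N$ be the number of pairs. Add $2k$ dummy goods, which no team likes, and $k$ dummy agents, who like all goods. The numbers of agents and goods are now equal.

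\medskip

\noindent{\bf Endowments:} Let $\mu_a$ be the uniform distribution on $M_a$. Each pair has a \emph{source} $\mu$ and a \emph{target} $\tau$, as follows.
\begin{center}
\begin{tabular}{l|c|c}
Pair & Source $\mu$ & Target $\tau$\\\hline
Main pair of an average vertex $a$ & $(\mu_{a_1}+\mu_{a_2})/2$ & $B$\\
Main pair of a max vertex $a$, or of $a=s_0$ & $\mu_a$ & $B$\\
Main pair of a min vertex $a$, or of $a=s_1$ & $\mu_a$ & $B+1/2$\\
Side pair number $c\in\{1,2\}$ of $a$ & $\mu_{a_c}$ & $B$
\end{tabular}
\end{center}
The two members of a pair share the bundle $\frac{1-2/\tau}{1-\alpha}\,\mu$ equally, and complete their endowments with dummy goods. This bundle has size at most $1$ and contains at most $1/m$ of each good, so the supplies suffice.

The pairs own at most $k$ units of active goods, and the number of active goods is $k$ plus the number of singles. So we can give each single a full unit of the remaining active goods. The dummy agents share whatever is left equally.

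\medskip

Fix any normalized $\alpha$-slack equilibrium of this market. Dummy agents have $r_i=0$ and spend nothing, so dummy goods are free. The goods in $M_a$ are liked by the same agents, so they have a common price $\rho_a$; a dearer copy would find no buyer. The joint budget of a pair is
\begin{equation}\label{eq:pair}
Y=\Big(1-\frac2\tau\Big)\,p\cdot\mu+\frac2\tau\cdot\tau ,
\end{equation}
which is a convex combination of the price of its source and its target.

\begin{lemma}\label{lem:range}
Every active good has price in $[B,B+1/2]$. Each single spends exactly $r_i$, and each pair spends its whole budget $Y$. Moreover, $Y\in[B,B+1/2]$ and $|Y-p\cdot\mu|\le1/B$.
\end{lemma}

\begin{proof}
Suppose the highest active price $\pi$ exceeds $B+1/2$, and let $S$ be the set of goods with this price. A team that buys from $S$ has all its liked goods in $S$, including its home. A single buys at most one unit. A pair buys less than one unit, since $Y<\pi$ by \eqref{eq:pair}. The set $S$ contains the home of some pair, because it contains a side good or an entire set $M_a$. So $S$ is not fully sold, a contradiction.

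Suppose the lowest active price $\pi$ is below $B$, and let $S$ be the set of active goods with this price. Every team with its home in $S$ obtains its liked goods from $S$. A single has budget at least $1+(1-\alpha)\pi\ge\pi$, so she demands one unit. A pair has $Y>\pi$, so it demands more than one unit. As before, $S$ contains the home of a pair. So demand for $S$ exceeds supply, a contradiction.

It follows that a single has budget at least $1+(1-\alpha)B=B+1/2\ge r_i$. The bounds on $Y$ follow from \eqref{eq:pair}. Each member of a pair has budget $Y/2<B\le r_i$, and so spends all of it.
\end{proof}

\begin{theorem}\label{thm:ssg}
Computing the values of a stopping simple stochastic game reduces in polynomial time to computing any $\alpha$-slack equilibrium of a market with dichotomous utilities, where $\alpha$ is given in binary.
\end{theorem}

\begin{proof}
Normalize the equilibrium of the market above. Fix a vertex $a$ and write $\rho=\rho_a$. Let $Y_0$ be the budget of its main pair, and let $Y_1,Y_2$ be the budgets of its side pairs, if it has any.

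{\bf Case 1: $a$ is a sink or an average vertex.} Clearing $M_a$ gives $m\rho=(m-1)\rho+Y_0$, so $\rho=Y_0$. By \eqref{eq:pair}, $\rho_{s_0}=B$ and $\rho_{s_1}=B+1/2$. At an average vertex, $\rho$ is within $1/B$ of $(\rho_{a_1}+\rho_{a_2})/2$.

{\bf Case 2: $a$ is a max vertex.} Side good $c$ can be bought only by its pair, which also likes $M_a$. So it costs at most $\rho$, and the pair buys from $M_a$ only if it costs exactly $\rho$. Its price is therefore $\min\{\rho,Y_c\}$, and the pair spends $(Y_c-\rho)^+$ on $M_a$. Clearing $M_a$ gives
\[
(Y_1-\rho)^++(Y_2-\rho)^+=\rho-Y_0=\tfrac2B(\rho-B)\le\tfrac1B .
\]
Hence $\rho\ge\max\{Y_1,Y_2\}-1/B$. Also $\rho\le\max\{Y_1,Y_2\}$, since otherwise the left side would be zero while $\rho>B$. So $\rho$ is within $2/B$ of $\max\{\rho_{a_1},\rho_{a_2}\}$.

{\bf Case 3: $a$ is a min vertex.} The set $M_a$ can be bought only by the main pair and the singles of $a$, who also like the side goods. So side good $c$ costs at least $\rho$, and these teams buy from it only if it costs exactly $\rho$. Its price is therefore $\max\{\rho,Y_c\}$, of which these teams pay $(\rho-Y_c)^+$. Their total spending is $(m-1)\rho+Y_0$. With $\tau=B+1/2$, this gives
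\[
(\rho-Y_1)^++(\rho-Y_2)^+=Y_0-\rho=\tfrac2\tau(\tau-\rho)\le\tfrac1B .
\]
Hence $\rho\le\min\{Y_1,Y_2\}+1/B$. Also $\rho\ge\min\{Y_1,Y_2\}$, since otherwise the left side would be zero while $\rho<\tau$. So $\rho$ is within $2/B$ of $\min\{\rho_{a_1},\rho_{a_2}\}$.

The vector $z_a=2(\rho_a-B)$ thus satisfies the hypotheses of Lemma~\ref{lem:stable} with $\zeta=4/B$. Therefore $\|z-\val\|_\infty\le1/(4\cdot16^N)$. Rounding each $z_a$ to the nearest fraction with denominator at most $4^N$ recovers $\val$.
\end{proof}

\section{Discussion}

Can an exact $\alpha$-slack equilibrium be computed in strongly polynomial time, or by a practical combinatorial algorithm? By Theorem~\ref{thm:ssg}, any polynomial time approach has to handle simple stochastic games. We do not know whether there is a reduction in the other direction.

The paper \cite{PSTV26} solves HZ markets with unit budgets for separable concave utilities with two slopes. Does Theorem~\ref{thm:main} extend to these utilities? Our proof relies on the monotonicity of $P$, which we have shown only in the linear case. Finally, we have not studied incentives, and we leave open how much an agent can gain by misreporting to the mechanism that selects the least slack equilibrium.

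\end{document}
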